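\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\rd}{{\rm d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ph}{\varphi}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\by}{{\bf y}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}

\title{A Short Derivation of the Cubic Non-linear Schr\"odinger Equation
from Many-Body Dynamics in the Energy Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H os, Schlein and Yau derived the cubic non-linear Schr\"odinger equation
from a three dimensional Bose gas with a repulsive interaction of range
$N^{-\beta}$, $0<\beta<1/2$, for product initial data in $H^1$. We give a short
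proof of their theorem, which works for all $0<\beta<1$. It needs no higher order
energy estimate and no expansion of the hierarchy. The limit is identified by one
Gronwall inequality for the radius of the support of the de Finetti measures.
\end{abstract}

\bigskip

AMS Classification Number: 35Q55, 81V70.

Running title: A short derivation of the cubic NLS equation.

Keywords: Bose gas, BBGKY hierarchy, quantum de Finetti theorem, Strichartz estimate.

\section{Introduction}

In a Bose-Einstein condensate almost all particles occupy a single orbital. If the
interaction is weak and of short range, each particle should feel the others only
through a potential proportional to their density, and the orbital should obey a
cubic non-linear Schr\"odinger (NLS) equation. To derive this equation, one has to
show that the correlations created by the many-body dynamics do not destroy the
condensate.

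The model is the following. Let $V\ge 0$ be a bounded, even, compactly supported
function on $\bR^3$, and put $V_N(x)=N^{3\beta}V(N^\beta x)$ and $b_0=\int V$. On
the space $L^2_s(\bR^{3N})$ of permutation symmetric wave functions consider
\[
H_N=-\sum_{j=1}^N\Delta_j+\frac1N\sum_{i<j}V_N(x_i-x_j).
\]
For a normalized $\psi_N\in L^2_s(\bR^{3N})$ let $\psi_{N,t}=e^{-itH_N}\psi_N$, and
let $\gamma^{(k)}_{N,t}$ be the partial trace of $|\psi_{N,t}\ra\la\psi_{N,t}|$
over $N-k$ particles. For $\ph\in H^1(\bR^3)$ the equation
\begin{equation}\label{nls}
i\partial_t\ph_t=-\Delta\ph_t+b_0|\ph_t|^2\ph_t,\qquad \ph_0=\ph,
\end{equation}
has a unique solution in $C(\bR;H^1)\cap C^1(\bR;H^{-1})$. This solution conserves
the $L^2$-norm and is bounded in $H^1$; see \cite{C}.

\begin{theorem}\label{thm:main}
Let $0<\beta<1$ and $\ph\in H^1(\bR^3)$, $\|\ph\|=1$. Suppose that, for some
constant $E$,
\begin{equation}\label{hyp}
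\la\psi_N,H_N\psi_N\ra\le EN,\qquad
\lim_{N\to\infty}\la\ph,\gamma^{(1)}_{N,0}\ph\ra=1 .
\end{equation}
Then, for all $t\in\bR$ and $k\ge1$,
\[
\lim_{N\to\infty}\tr\Big|\gamma^{(k)}_{N,t}-|\ph_t\ra\la\ph_t|^{\otimes k}\Big|=0 .
\]
\end{theorem}

By Young's inequality, $\psi_N=\ph^{\otimes N}$ satisfies \eqref{hyp} with
$E=\|\nabla\ph\|^2+\frac12 b_0\|\ph\|_4^4$. Hence Theorem \ref{thm:main} contains
the main theorem of Erd\H os, Schlein and Yau \cite[Theorem 1.1]{ESY}, which gives
weak* convergence for these data when $V$ is smooth and $0<\beta<1/2$. Larger values
of $\beta$ were reached in later work, see e.g.\ \cite{ESY2,P}. Our contribution is
the proof.

\medskip

The argument of \cite{ESY} has three parts. Estimates on all powers of $H_N$ give
the bounds $\tr(1-\Delta_1)\cdots(1-\Delta_k)\gamma^{(k)}_{N,t}\le C^k$, after an
energy cutoff. With these bounds the marginals are shown to converge to a solution
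of an infinite hierarchy. Finally, uniqueness for this hierarchy is proved by an
expansion in Feynman graphs.

The last part has been simplified several times. Klainerman and Machedon \cite{KM}
recast the combinatorics as a board game, under an extra space-time assumption.
Chen, Hainzl, Pavlovi\'c and Seiringer \cite{CHPS} combined the board game with the
quantum de Finetti theorem and removed that assumption. Ammari, Liard and Rouffort
\cite{ALR} avoided the expansion: they turn the hierarchy into a Liouville equation
and solve it with the infinite dimensional theory of measure transport, which had
been applied to the case $\beta=0$ by Ammari and Nier \cite{AN2}. The papers
\cite{CHPS,ALR} are the closest to ours. Both take the hierarchy and its a-priori
bounds as given, so they leave the first two parts of \cite{ESY} in place. Chen and
Holmer \cite{CH} obtained a rate of convergence for $H^1$ data, again from the higher
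energy bounds and the board game. The methods which count excitations, such as those
of Pickl \cite{P} and of Brennecke and Kroschinsky \cite{BK}, give rates and reach
$\beta=1$, but they ask for more regularity than $\ph\in H^1$.

\medskip

Our proof dispenses with all three parts. By the de Finetti theorem, a limit of the
marginals at time $t$ is a mixture of product states $u^{\otimes k}$. We estimate
the \emph{largest} distance $R(t)$ between such a $u$ and $\ph_t$, up to a phase,
rather than an average distance. The reason is that a norm is a supremum over test
functions $f$, and this supremum commutes with a supremum over $u$, though not with
an average. We can therefore work with one $f$ at a time and let it evolve freely.
High moments of $|\la f,u\ra|^2$ detect the extreme values of this quantity, and one
application of the Strichartz inequality to $f$ gives
\[
R(t)^2\le C\int_0^tR(s)^2\,\rd s .
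\]
In the same way, high moments of $|\la f,u\ra|^2$ and conservation of energy give
the $L^6$-bound on $u$ which this argument requires.

Some ingredients are borrowed. The energy cutoff is that of \cite{ESY}. The use of
de Finetti measures, and the passage from moment bounds to bounds on their support,
appear in \cite{CHPS}. Replacing $V_N$ by a softer potential with the help of the
bosonic symmetry is an idea of Pickl \cite{P}. The inequality for $R$ is modelled on
the usual Strichartz proof of uniqueness for \eqref{nls}, cf.\ \cite{C}. Besides
textbook facts, we quote only the two general results stated in Section
\ref{sec:measures}; neither involves the many-body dynamics. The method gives no
rate, and we neither use nor reprove the uniqueness theorem of \cite{ESY} for
general solutions of the hierarchy.

\section{The BBGKY Hierarchy on Product Test Functions}

{\it Notation.} Scalar products are antilinear in the first argument, and
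$\|\cdot\|$ is the $L^2$-norm or the operator norm. We write $h_N=H_N/N$,
$V_{ij}=V_N(x_i-x_j)$ and $\pi_f=|f\ra\la f|$. For $\|f\|=1$, let $\pi_{f,j}$ be
$\pi_f$ acting on $x_j$, and set
\[
P_{f,k}=\pi_{f,1}\cdots\pi_{f,k},\qquad n_f=\frac1N\sum_{j=1}^N\pi_{f,j}.
\]
A \emph{test function} is a Schwartz function $f$ on $\bR^3$ with $\|f\|=1$. A
sequence of normalized $\psi_N\in L^2_s(\bR^{3N})$ \emph{has energy at most $L$} if
${\bf 1}(h_N\le L)\psi_N=\psi_N$. The dynamics preserves this property. Constants
$C$ may depend on $V,\ph,L,k,f$, but not on $N$.

\medskip

Let $S$ be the constant in the Sobolev inequality $\|u\|_6^2\le S\|\nabla u\|^2$.
Then $|W|\le S\|W\|_{3/2}(-\Delta)$ for every potential $W$. For $N\ge2$ and
symmetric $\psi$ we have
\begin{equation}\label{energy}
\|\nabla_1\psi\|^2+\tfrac14\|V_{12}^{1/2}\psi\|^2\le\la\psi,h_N\psi\ra .
\end{equation}
Since $\pi_{f,1}V_{12}\pi_{f,1}=\pi_{f,1}\,(V_N*|f|^2)(x_2)$, Young's inequality
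gives, for arbitrary $\psi$,
\begin{equation}\label{proj}
\|V_{12}^{1/2}\pi_{f,1}\psi\|^2\le
b_0\min\big\{\|f\|_\infty^2\|\psi\|^2,\ S\|f\|_3^2\|\nabla_2\psi\|^2\big\}.
\end{equation}

We need the BBGKY hierarchy only when tested against $f^{\otimes k}$. For $k<N$, a
test function $f$ and a normalized symmetric $\psi$, define
$m_k(f,\psi)=\|P_{f,k}\psi\|^2$ and
\begin{equation}\label{dk}
d_k(f,\psi)=\frac{k(k-1)}{N}\im\la P_{f,k}\psi,V_{12}\psi\ra
+\frac{2k(N-k)}{N}\im\la P_{f,k}\psi,V_{1,k+1}\psi\ra .
\end{equation}
We set $m_0=1$ and $d_0=0$. If $\psi_s=e^{-isH_N}\psi$ with $\psi\in D(H_N)$, and if
the test functions $f_s$ solve $i\partial_sf_s=-\Delta f_s$, then
\begin{equation}\label{bbgky}
\frac{\rd}{\rd s}m_k(f_s,\psi_s)
=\frac2N\sum_{i<j}\im\la P_{f_s,k}\psi_s,V_{ij}\psi_s\ra=d_k(f_s,\psi_s).
\end{equation}
Indeed, the kinetic terms cancel against the derivative of $f_s$, and the scalar
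products with $i,j>k$ are real. By the Schwarz inequality, \eqref{energy} and
\eqref{proj},
\begin{equation}\label{dbound}
|\la P_{f,k}\psi,V_{1j}\psi\ra|\le2\|f\|_\infty\big(b_0\la\psi,h_N\psi\ra\big)^{1/2},
\qquad j\ge2 .
\end{equation}

For one particle, the corresponding quantities are
\[
X_f(u)=|\la f,u\ra|^2,\qquad
Y_f(u)=2b_0\im\big(\la u,f\ra\la f,|u|^2u\ra\big).
\]
Equation \eqref{nls} gives $\frac{\rd}{\rd s}X_{f_s}(\ph_s)=Y_{f_s}(\ph_s)$.

\section{Limit Measures}\label{sec:measures}

The first result we quote is the weak quantum de Finetti theorem of Ammari and Nier
\cite{AN} and of Lewin, Nam and Rougerie \cite[Theorem 2.2]{LNR}. We state it
together with the weak* compactness of bounded sets of trace class operators.

\begin{theorem}\label{thm:dF}
Let $\psi_N\in L^2_s(\bR^{3N})$ be normalized. Every subsequence has a further
subsequence along which
\begin{equation}\label{dF}
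\la\psi_N,(J\otimes1)\psi_N\ra\to\int\la u^{\otimes k},Ju^{\otimes k}\ra\,\rd\mu(u)
\end{equation}
for all $k\ge1$ and all compact operators $J$ on $L^2(\bR^{3k})$. Here $\mu$ is a
Borel probability measure on the closed unit ball of $L^2(\bR^3)$, independent of
$k$ and $J$.
\end{theorem}

We call any such $\mu$ a \emph{limit measure} of $(\psi_N)$. Along the corresponding
subsequence,
\begin{equation}\label{mk}
m_k(f,\psi_N)\to\int X_f^k\,\rd\mu .
\end{equation}

The second result is the endpoint Strichartz inequality of Keel and Tao \cite{KT}:
there is a universal constant $C_{\rm St}$ such that
\begin{equation}\label{strichartz}
\int_\bR\|e^{is\Delta}f\|_6^2\,\rd s\le C_{\rm St}\|f\|^2,\qquad f\in L^2(\bR^3).
\end{equation}

\section{Outline of the Proof of Theorem \ref{thm:main}}

Complex conjugation reverses time, so we may assume $t\ge0$. Fix $L\ge4E$.

\medskip

{\it Step 1: Energy cutoff.} Proposition \ref{prop:cutoff} provides a sequence
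$\wt\psi_N$ of energy at most $L$ which is still condensed in $\ph$ and satisfies
$\|\psi_N-\wt\psi_N\|^2\le8E/L$. Put $\wt\psi_{N,t}=e^{-itH_N}\wt\psi_N$.

\medskip

{\it Step 2: A-priori estimate.} By Proposition \ref{prop:apriori}, the limit
measures of $(\wt\psi_{N,t})$ live on a ball of $L^6(\bR^3)$ which does not depend
on $t$.

\medskip

{\it Step 3: Convergence.} Proposition \ref{prop:conv} computes the limit of $d_k$
in terms of a limit measure. This is a statement at fixed time, so the subsequence
is allowed to depend on $t$.

\medskip

{\it Step 4: Uniqueness.} From Steps 2 and 3 we deduce, in Theorem
\ref{thm:unique}, that $\pi_u=\pi_{\ph_t}$ almost everywhere for each limit measure
of $(\wt\psi_{N,t})$.

\medskip

{\it Step 5: Conclusion.} Let $P=P_{\ph_t,k}$. By Step 4 and Theorem \ref{thm:dF},
$\|P\wt\psi_{N,t}\|\to1$. Since the dynamics is unitary, Step 1 gives
\[
\limsup_{N\to\infty}\|(1-P)\psi_{N,t}\|^2\le8E/L .
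\]
As $L$ is arbitrary, $(1-P)\psi_{N,t}\to0$. For a $k$-particle operator $J$ with
$\|J\|\le1$ we have $PJP=\tr(J\pi_{\ph_t}^{\otimes k})P$, and therefore
\[
\big|\tr J\big(\gamma^{(k)}_{N,t}-\pi_{\ph_t}^{\otimes k}\big)\big|
\le3\|(1-P)\psi_{N,t}\| .
\]
Taking the supremum over $J$ proves Theorem \ref{thm:main}. \qed

\section{Cutoff of the Energy}

Steps 1 and 2 both follow from the fact that the energy per particle almost commutes
with the occupation numbers.

\begin{lemma}\label{lm:comm}
Let $f\in H^1(\bR^3)$, $\|f\|=1$, and let $\chi$ be continuous and compactly
supported on $[0,\infty)$. Then $\|[n_f,\chi(h_N)]\|\to0$, where the norm is taken
on $L^2_s(\bR^{3N})$.
\end{lemma}

\begin{proof}
Let $T=(1+h_N)^{-1}$. For normalized symmetric $\Phi,\Psi$, put $\phi=T\Phi$ and
$\psi=T\Psi$. Then $\la\phi,(1+h_N)\phi\ra\le1$, and the same holds for $\psi$. By
symmetry,
\[
N\la\Phi,[n_f,T]\Psi\ra
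=\la H_N\phi,\pi_{f,1}\psi\ra-\la\pi_{f,1}\phi,H_N\psi\ra .
\]
The terms of $H_N$ which do not involve $x_1$ cancel. What remains of the first
scalar product is
\[
\la\nabla_1\phi,\nabla_1\pi_{f,1}\psi\ra
+\frac{N-1}{N}\la V_{12}^{1/2}\phi,V_{12}^{1/2}\pi_{f,1}\psi\ra .
\]
By \eqref{energy} and \eqref{proj}, its modulus is at most $C$. The second scalar
product is treated in the same way. Thus $\|[n_f,T]\|\le C/N$, and
$\|[n_f,q(T)]\|\to0$ for every polynomial $q$. By the Weierstrass theorem, $\chi(x)$
is a uniform limit on $[0,\infty)$ of polynomials in $(1+x)^{-1}$. Since
$\|n_f\|\le1$, the claim follows.
\end{proof}

\begin{proposition}\label{prop:cutoff}
Assume \eqref{hyp} and let $L\ge4E$. There is a sequence $\wt\psi_N$ of energy at
most $L$ with $\|\psi_N-\wt\psi_N\|^2\le8E/L$ and
$\la\wt\psi_N,n_\ph\wt\psi_N\ra\to1$.
\end{proposition}

\begin{proof}
Take a continuous $0\le\chi\le1$ which equals $1$ on $[0,L/2]$ and $0$ on
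$[L,\infty)$, and write $\chi$ also for $\chi(h_N)$. Markov's inequality gives
$\|\psi_N-\chi\psi_N\|^2\le2E/L\le1/2$. Hence
$\wt\psi_N=\chi\psi_N/\|\chi\psi_N\|$ satisfies the first bound. Moreover,
$\|(1-n_\ph)\psi_N\|^2\le\la\psi_N,(1-n_\ph)\psi_N\ra\to0$ by \eqref{hyp}. So, by
Lemma \ref{lm:comm},
\[
(1-n_\ph)\chi\psi_N=\chi(1-n_\ph)\psi_N-[n_\ph,\chi]\psi_N\to0 . \qedhere
\]
\end{proof}

\section{An A-Priori Bound on the Limit Measures}

\begin{proposition}\label{prop:apriori}
If $(\psi_N)$ has energy at most $L$ and $\mu$ is one of its limit measures, then
$\|u\|_6^2\le2SL$ for $\mu$-almost every $u$.
\end{proposition}

\begin{proof}
Let $f$ be a test function. The H\"older and Sobolev inequalities give
$\pi_f\le S\|f\|_{6/5}^2(-\Delta)$, so that $n_f\le S\|f\|_{6/5}^2h_N$. Let
$\chi=\chi(h_N)$, where now the continuous function $0\le\chi\le1$ equals $1$ on
$[0,L]$ and $0$ on $[2L,\infty)$. Then
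\[
\chi\psi_N=\psi_N,\qquad 0\le\chi n_f\chi\le2SL\|f\|_{6/5}^2 .
\]
Expanding $n_f^k$, and then using Lemma \ref{lm:comm}, we find for fixed $k$
\[
m_k(f,\psi_N)=\la\psi_N,n_f^k\psi_N\ra+o(1)
=\la\psi_N,(\chi n_f\chi)^k\psi_N\ra+o(1).
\]
By \eqref{mk}, $\|X_f\|_{L^k(\mu)}\le2SL\|f\|_{6/5}^2$. Letting $k\to\infty$ gives
$|\la f,u\ra|^2\le2SL\|f\|_{6/5}^2$ almost everywhere. We apply this to countably
many $f$ whose multiples are dense in $L^2\cap L^{6/5}$, and conclude by duality.
\end{proof}

\section{Convergence of the Interaction Term}

\begin{proposition}\label{prop:conv}
Let $(\psi_N)$ have energy at most $L$, and let \eqref{dF} hold along a
subsequence. Then, along this subsequence, for every test function $f$ and $k\ge1$,
\[
d_k(f,\psi_N)\to k\int X_f^{k-1}Y_f\,\rd\mu .
\]
\end{proposition}

\begin{proof}
For a bounded, integrable, real and even function $U$ put
\[
I_N(U)=\la P_{f,k}\psi_N,U(x_1-x_{k+1})\psi_N\ra .
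\]
By \eqref{dk} and \eqref{dbound}, $d_k(f,\psi_N)=2k\im I_N(V_N)+O(1/N)$. We first
replace $V_N$ by $V_M$ with $M$ fixed, and then let $N\to\infty$ and $M\to\infty$,
in this order.

\medskip

{\it Softening the potential.} Let $n=N-k$ and
$\by=(y_1,\dots,y_n)=(x_{k+1},\dots,x_N)$. Define
\[
\xi(x_1,\by)=\int\overline{f(x_2)\cdots f(x_k)}\,\psi_N\,\rd x_2\cdots\rd x_k,\qquad
\theta(\by)=\int\overline{f(x)}\,\xi(x,\by)\,\rd x .
\]
Both functions are symmetric in $\by$. Hence, with
$U_\by(x)=n^{-1}\sum_jU(x-y_j)$,
\[
I_N(U)=\int\rd\by\,\overline{\theta(\by)}\int\rd x\,U_\by(x)\overline{f(x)}\,\xi(x,\by).
\]
By \eqref{energy}, $\int\|\bar f\xi(\cdot,\by)\|_{H^1}^2\,\rd\by\le C$,
$\|\nabla_{y_1}\theta\|^2\le L$, and $\|\theta\|\le1$. Let $G(x)=e^{-|x|}/(4\pi|x|)$
be the kernel of $(1-\Delta)^{-1}$, and let $w=U*G*U$. Then
\[
\|U_\by\|_{H^{-1}}^2=\frac1{n^2}\sum_{i,j}w(y_i-y_j),\qquad
w(0)=\|U\|_{H^{-1}}^2\le S\|U\|_{6/5}^2 .
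\]
We use the duality of $H^1$ and $H^{-1}$ in $x$ and the Schwarz inequality in $\by$.
Separating the terms with $i=j$, and applying $|w|\le S\|w\|_{3/2}(-\Delta)$ to the
others, we get
\begin{equation}\label{soft}
|I_N(U)|^2\le C\int|\theta(\by)|^2\|U_\by\|_{H^{-1}}^2\,\rd\by
\le C\Big(\frac{\|U\|_{6/5}^2}{n}+\|U\|_1\|G*U\|_{3/2}\Big),
\end{equation}
with $C$ independent of $U$. Now take $U=V_N-V_M$. Since
$\|V_N\|_{6/5}^2=N^\beta\|V\|_{6/5}^2$, the first term vanishes as $N\to\infty$.
This is the only place where $\beta<1$ is used. Since $G\in L^{3/2}$, we have
$G*V_N\to b_0G$ in $L^{3/2}$. Therefore
\begin{equation}\label{replace}
\lim_{M\to\infty}\limsup_{N\to\infty}|I_N(V_N)-I_N(V_M)|=0 .
\end{equation}

{\it The limit for a fixed potential.} We have $I_N(V_M)=\la\psi_N,A\psi_N\ra$ with
the bounded operator $A=P_{f,k}V_M(x_1-x_{k+1})$. Let
$\Pi={\bf 1}(-\Delta_{k+1}\le\Lambda)$; it is the convolution in $x_{k+1}$ with a
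function $\kappa\in L^2(\bR^3)$. The kernel of $A\Pi$ on $L^2(\bR^{3(k+1)})$ has
$L^2$-norm $\|V_M\|\|\kappa\|$. Thus $A\Pi$ is compact, and \eqref{dF} applies to it.
By \eqref{energy}, $\|(1-\Pi)\psi_N\|^2\le L/\Lambda$ for all $N$. Letting
$\Lambda\to\infty$, we obtain by dominated convergence
\[
\lim_{N}I_N(V_M)=\int X_f(u)^{k-1}\la u,f\ra\la f,(V_M*|u|^2)u\ra\,\rd\mu(u).
\]
By Proposition \ref{prop:apriori}, $\|u\|_4\le C$ almost everywhere. Hence, as
$M\to\infty$, the function $V_M*|u|^2$ converges to $b_0|u|^2$ in $L^2$, and its
norm is bounded uniformly in $M$ and $u$. Dominated convergence and \eqref{replace}
now give the claim.
\end{proof}

\section{Uniqueness of the Limit}

\begin{theorem}\label{thm:unique}
Let $(\psi_N)$ have energy at most $L$, and let $\la\psi_N,n_\ph\psi_N\ra\to1$.
Then, for every $t\ge0$ and every limit measure $\mu$ of $(\psi_{N,t})$, we have
$\pi_u=\pi_{\ph_t}$ for $\mu$-almost every $u$.
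\end{theorem}

\begin{proof}
Let ${\cal M}_s$ be the set of limit measures of $(\psi_{N,s})$, and define
\[
R(t)=\sup_{0\le s\le t}\ \sup_{\mu\in{\cal M}_s}\
\operatorname*{ess\,sup}_{u\ {\rm w.r.t.}\ \mu}\|\pi_u-\pi_{\ph_s}\| .
\]
This function is non-decreasing, with values in $[0,1]$. Every $\mu\in{\cal M}_0$
satisfies $\int|\la\ph,u\ra|^2\rd\mu=1$, so $R(0)=0$. By Proposition
\ref{prop:apriori} and the $H^1$-bound on $\ph_s$, there is a $K$ such that, for all
$s$ and all $\mu\in{\cal M}_s$, we have $\|\ph_s\|_6\le K$ and $\|u\|_6\le K$ almost
everywhere.

Fix $t>0$, a test function $f$ and an even integer $k\ge2$. For $0\le s\le t$ put
\[
f_s=e^{i(s-t)\Delta}f,\qquad a(s)=X_{f_s}(\ph_s),\qquad Z_s(u)=X_{f_s}(u)-a(s).
\]
Recall that $a'(s)=Y_{f_s}(\ph_s)$. By Lemma \ref{lm:lip}, for $\mu\in{\cal M}_s$
and $\mu$-almost every $u$,
\begin{equation}\label{speed}
|Y_{f_s}(u)-a'(s)|\le v(s):=16b_0K^2\|f_s\|_6R(s).
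\end{equation}

We estimate the $k$-th moment of $Z_s$. Its $N$-body counterpart is
\[
F_N(s)=\sum_{j=0}^k\binom kj(-a(s))^{k-j}m_j(f_s,\psi_{N,s}),
\]
and we set $F(s)=\limsup_NF_N(s)$. By \eqref{bbgky} and \eqref{dbound}, $F_N'$ is
bounded on $[0,t]$, uniformly in $N$. For fixed $s$, consider a subsequence with
limit measure $\mu\in{\cal M}_s$. Along it, \eqref{mk}, \eqref{bbgky}, Proposition
\ref{prop:conv} and the binomial formula give
\begin{equation}\label{Flim}
F_N(s)\to\int Z_s^k\,\rd\mu,\qquad
F_N'(s)\to k\int Z_s^{k-1}\big(Y_{f_s}-a'(s)\big)\rd\mu .
\end{equation}
In particular $0\le\int Z_s^k\,\rd\mu\le F(s)$, and $F(0)=0$ because $R(0)=0$. By
Theorem \ref{thm:dF} we may choose the subsequence so that it realizes
$\limsup_NF_N'(s)$. Then \eqref{speed}, \eqref{Flim} and H\"older's inequality yield
\[
\limsup_{N\to\infty}F_N'(s)\le k\,v(s)F(s)^{1-1/k}.
\]
Fatou's lemma now gives, for $0\le\tau\le t$ and any $\varepsilon>0$,
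\[
F(\tau)\le g(\tau):=\varepsilon+k\int_0^\tau v(s)F(s)^{1-1/k}\,\rd s .
\]
Consequently $(g^{1/k})'\le v$ almost everywhere. Integrating and letting
$\varepsilon\to0$, we get $F(t)^{1/k}\le\int_0^tv$. So, by the Schwarz inequality
and \eqref{strichartz}, every $\mu\in{\cal M}_t$ satisfies
\begin{equation}\label{key}
\|Z_t\|_{L^k(\mu)}^2\le\Big(\int_0^tv(s)\,\rd s\Big)^2
\le C_0\int_0^tR(s)^2\,\rd s,\qquad C_0=(16b_0K^2)^2C_{\rm St}.
\end{equation}

The right side of \eqref{key} depends neither on $k$ nor on $f$. Letting
$k\to\infty$, we see that it bounds
\[
Z_t(u)^2=\la f,(\pi_u-\pi_{\ph_t})f\ra^2
\]
for $\mu$-almost every $u$. Let $f$ run through a countable set of test functions
which is dense in the unit sphere of $L^2$. Since $\pi_u-\pi_{\ph_t}$ is
self-adjoint, the same bound holds for $\|\pi_u-\pi_{\ph_t}\|^2$ almost everywhere.
The bound is non-decreasing in $t$, so
\[
R(t)^2\le C_0\int_0^tR(s)^2\,\rd s\qquad\text{for all }t\ge0 .
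\]
By Gronwall's lemma, $R=0$.
\end{proof}

\appendix

\section{A One-Particle Bound}

\begin{lemma}\label{lm:lip}
Let $f$ be a test function. If $\|u\|\le1$, $\|\phi\|=1$ and
$\|u\|_6,\|\phi\|_6\le K$, then
\[
|Y_f(u)-Y_f(\phi)|\le16b_0K^2\|f\|_6\,\|\pi_u-\pi_\phi\| .
\]
\end{lemma}

\begin{proof}
Neither side depends on the phase of $u$, so we may assume
$c=\la\phi,u\ra\in[0,1]$. Put $\delta=\|\pi_u-\pi_\phi\|$. From
$(\pi_\phi-\pi_u)\phi=\phi-cu$ we get $\|\phi-cu\|\le\delta$ and
$1-c\le1-c^2\le\delta$. Hence $\|u-\phi\|\le2\delta$. The pointwise bound
$\big||u|^2u-|\phi|^2\phi\big|\le\frac32(|u|^2+|\phi|^2)|u-\phi|$ and H\"older's
inequality give
\[
\big\||u|^2u-|\phi|^2\phi\big\|_{6/5}\le3K^2\|u-\phi\|,\qquad
\big\||\phi|^2\phi\big\|_{6/5}\le K^2 .
\]
Therefore $|Y_f(u)-Y_f(\phi)|\le2b_0(3K^2+K^2)\|f\|_6\|u-\phi\|$, which proves the
lemma.
\end{proof}

\end{document}
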